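# Port-Hamiltonian systems with rough Hamiltonians: the generating boundary conditions and the exact loss of derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picard, Trostorff, Watson and Waurick characterised the boundary conditions under which a port-Hamiltonian system generates a contraction semigroup. For merely measurable Hamiltonians, they solved the boundary control problem with a loss of one time derivative in the state and two in the output. We improve both results. We characterise the boundary conditions that give a C₀-semigroup for every measurable Hamiltonian, and show that each remaining condition fails for generic Hölder Hamiltonians. We do the same for well-posedness of the control system. We then reduce the losses to 1/2 and 1, and determine the optimal loss for every dissipative boundary condition and every boundary output. The optimal input-output loss is always 0, 1/2, 3/4 or 1, multiplied by 1−α for α-Hölder Hamiltonians.

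## 1. Setting and known results

Let $P\in\mathbb R^{N\times N}$ be symmetric and invertible, and let $P_0$ be a bounded measurable matrix function. A *Hamiltonian* is a measurable function $\mathcal H$ on $(0,1)$, with real symmetric $N\times N$ values, that is bounded and uniformly positive definite. Consider
$$\partial_tX+P\partial_x(\mathcal HX)+P_0\mathcal HX=0.$$
With $w=\mathcal HX$, $M=\mathcal H^{-1}$, $M_1=P_0$ and $f=0$, the associated control system is a special case of
$$(\partial_tM+M_1+P\partial_x)w=f,\qquad W\gamma w=u,\qquad y=C\gamma w. \tag{1}$$
Here $\gamma w=(w(1),w(0))$, the matrix $W\in\mathbb C^{N\times2N}$ has rank $N$, and $C$ is any matrix with $2N$ columns. Functions are $\mathbb C^N$-valued, $\|\cdot\|$ is the $L^2(0,1)$ norm, and inner products are linear in the first argument.

Let $AX=P(\mathcal HX)'+P_0\mathcal HX$, with domain given by $\mathcal HX\in H^1$ and $W\gamma\mathcal HX=0$. For $\xi=(\xi_1,\xi_0)$ and $\eta=(\eta_1,\eta_0)$ in $\mathbb C^{2N}$ put
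$$q_j(\xi,\eta)=\langle P\xi_j,\eta_j\rangle,\qquad q_j(\xi)=q_j(\xi,\xi),\qquad Q=q_1-q_0,\qquad \mathcal N=\ker W.$$
We call $q_0,q_1$ the *fluxes*, and call $W$ *dissipative* if $Q\ge0$ on $\mathcal N$.

The port-Hamiltonian system is *well-posed* if $-A$ generates a $C_0$-semigroup and, for each $t_0>0$, all solutions $w\in C^1([0,t_0];L^2)\cap C([0,t_0];H^1)$ satisfy
$$\|w(t_0)\|^2+\int_0^{t_0}|y|^2\le K_{t_0}\Big(\|w(0)\|^2+\int_0^{t_0}|u|^2\Big). \tag{2}$$

The best previous results I know are the following.

* For skew-adjoint $P_0$, the operator $-A$ generates a contraction semigroup exactly when $W$ is dissipative ([2], [3], [1, Theorem 4.1]).
* If $P\mathcal H$ has a $C^1$ diagonalisation, then $C_0$-generation is characterised by a matrix condition [3], and it implies well-posedness [4].
* Without regularity, let $W$ be dissipative, and let $M=M^*\ge0$ and $M_1$ be bounded operators on $L^2$ with
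$$\rho M+\operatorname{Re}M_1\ge c_0>0 \tag{3}$$
for some $\rho>0$. Let $H^r_\rho$ be the Sobolev scale in time with weight $e^{-\rho t}$. For $f=0$ and $u\in H_\rho^{-k}$, [1, Theorem 4.11] gives
$$w\in H_\rho^{-k-1}(L^2)\cap H_\rho^{-k-2}(H^1),\qquad y\in H_\rho^{-k-2}.$$

Other work on rough Hamiltonians [5, 6, 7] concerns stability under dissipative boundary conditions. The paper [8] treats second-order systems with $C^1$ Hamiltonians, and [9] relates derivative loss to transfer function growth in an abstract setting. For scalar wave equations with rough coefficients see [10, 11]. The exponent $(1-\alpha)/2$ appearing below also occurs in spectral cluster bounds for Hölder metrics [12].

## 2. Results

A *modulus* is a nondecreasing function $\omega:(0,1]\to(0,1]$ such that $\omega(1)=1$, the ratio $\omega(h)/h$ is nonincreasing, and $\omega(h)/h\to\infty$ as $h\to0$. Examples are $h^\alpha$ with $0\le\alpha<1$, and $h\log(e/h)$. Put $\langle\tau\rangle=\max(1,|\tau|)$ and
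$$\|F\|_\omega=\|F\|_\infty+\sup_{x\ne x'}\frac{|F(x)-F(x')|}{\omega(|x-x'|)},\qquad \Lambda_\omega(\tau)=\langle\tau\rangle\,\omega(1/\langle\tau\rangle).$$

Let $\mathcal U_\omega$ be the set of Hamiltonians in the $\|\cdot\|_\omega$-closure of the real symmetric Lipschitz functions. It is an open subset of a Banach space. For $\omega\equiv1$ it consists of all continuous Hamiltonians. Since $\|\cdot\|_\omega$ is a Banach algebra norm, inversion is a homeomorphism of $\mathcal U_\omega$. We may therefore work with either $\mathcal H$ or $M$. *Generic* means outside a meagre set.

**Theorem 1.** Fix $P,P_0,W,C$ and a modulus $\omega$.

(a) The following are equivalent:

1. $-A$ generates a $C_0$-semigroup for every Hamiltonian.
2. It does so for a non-meagre set of $\mathcal H\in\mathcal U_\omega$.
3. For some $\kappa>0$, the form $\kappa q_1-q_0$ is nonnegative on $\mathcal N$.

(b) The following are equivalent:

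1. The system is well-posed for every Hamiltonian.
2. It is well-posed for a non-meagre set of $\mathcal H\in\mathcal U_\omega$.
3. For some $\kappa>0$, the form $\kappa q_1-q_0$ is positive definite on $\mathcal N$.

For example, take the string $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ with $w_1(0)=0$ and $w_2(1)=kw_1(1)$, where $k\in\mathbb R$. For $\mathcal H=I$ this gives a generator whenever $k\ne-1$. For a fixed $k<0$, generation fails for generic Hölder Hamiltonians. For $k\ge0$, generation always holds, but well-posedness with inputs at both ends generically fails. Thus the theorem of [4] is false for every modulus weaker than Lipschitz.

To describe the loss of derivatives, assume that $W$ is dissipative and define
$$\mathcal N_0=\{\xi\in\mathcal N:Q(\xi)=0\},\qquad Z=\{\xi\in\mathcal N:q_0(\xi)=q_1(\xi)=0\}.$$
By Cauchy–Schwarz, $\mathcal N_0$ is a subspace and $Q(\mathcal N_0,\mathcal N)=0$. Set
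$$\mu=\begin{cases}\frac12&\text{if }Z\ne0,\\0&\text{if }Z=0,\end{cases}\qquad
\nu=\begin{cases}\frac12&\text{if }CZ\neq0,\\ \frac14&\text{if }CZ=0,\ C\mathcal N_0\ne0\text{ and }q_0(Z,\mathcal N)\ne0,\\0&\text{otherwise.}\end{cases}$$
After the Fourier–Laplace transform, (1) becomes
$$T^Mw:=\big((\rho+i\tau)M+M_1+P\partial_x\big)w=f,\qquad W\gamma w=u,\qquad y=C\gamma w. \tag{4}$$

**Theorem 2.** Let $W$ be dissipative, and let $M=M^*\ge0$ and $M_1$ be bounded operators satisfying (3). Choose $\Lambda=\Lambda(\tau)$ as follows:

* $\Lambda=\langle\tau\rangle$ in general;
* $\Lambda=\Lambda_\omega$ if $M$ is a Hamiltonian with $\|M\|_\omega<\infty$;
* $\Lambda=1$ if $M$ is a Hamiltonian of bounded variation.

Then (4) has a unique solution $w\in H^1$ for all $f\in L^2$ and $u\in\mathbb C^N$, and
$$\|w\|+\Lambda^{-1/2}\|w\|_\infty+\langle\tau\rangle^{-1}\|w'\|\lesssim\|f\|+\Lambda^{1/2}|u|. \tag{5}$$
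If $M$ is multiplication by a matrix function, possibly singular, then also
$$\|w\|+\Lambda^{-\nu}|y|\lesssim\|f\|+\Lambda^\mu|u|. \tag{6}$$
The constants are independent of $\tau$. For $\Lambda=\Lambda_\omega$ they are locally uniform in $M\in\mathcal U_\omega$.

**Theorem 3.** Let $W$ be dissipative, $Z\ne0$ and $C\mathcal N\ne0$. Let $M_1$ be a bounded measurable matrix function, and let $\mathcal U_\omega^\rho$ be the open set of $M\in\mathcal U_\omega$ satisfying (3) for some $c_0$. Let $1\le\Gamma(\tau)=o(\Lambda_\omega(\tau))$ as $\tau\to\infty$. For generic $M\in\mathcal U^\rho_\omega$, the solution maps of (4) satisfy none of the bounds
$$\|u\mapsto w\|=O(\Gamma^{1/2}),\qquad \|u\mapsto y\|=O(\Gamma^{1/2+\nu}),\qquad \|f\mapsto y\|=O(\Gamma^{\nu}),$$
the last being included only if $\nu>0$.

In the excluded case $C\mathcal N=0$, the output is a constant matrix times $u$.

The solution maps of (4) are continuous in $\tau$. By Plancherel, a bound $O(\langle\tau\rangle^e)$ is therefore equivalent to boundedness from $H_\rho^r$ to $H_\rho^{r-e}$. So, under the hypotheses of [1, Theorem 4.11] and for every real $r$, an input $u\in H_\rho^r$ gives
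$$w\in H_\rho^{r-1/2}(L^2)\cap H_\rho^{r-3/2}(H^1),\qquad y\in H_\rho^{r-1}.$$
For $C\mathcal N\ne0$, the optimal losses over all measurable Hamiltonians are as follows. For $\alpha$-Hölder Hamiltonians, multiply each entry by $1-\alpha$.

| Case | $u\mapsto w$ | $f\mapsto y$ | $u\mapsto y$ |
|---|---|---|---|
| $Z=0$ | 0 | 0 | 0 |
| $Z\ne0,\ \nu=0$ | 1/2 | 0 | 1/2 |
| $\nu=1/4$ | 1/2 | 1/4 | 3/4 |
| $\nu=1/2$ | 1/2 | 1/2 | 1 |

All rows occur. The first applies whenever $P$ is definite. For the others take $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus1$ with
$$w_1(1)=w_1(0),\qquad w_2(1)=w_2(0)+w_1(0),\qquad w_3(1)=w_3(0).$$
Then $Q=2|w_1(0)|^2$ on $\mathcal N$, and $Z$ is given by $w_1(0)=w_3(0)=0$. The outputs $w_1(0)$, $w_3(0)$ and $w_2(0)$ have $\nu=0$, $1/4$ and $1/2$ respectively.

**Method.** The main new tool is Proposition 7. It says that a small rough perturbation of $M$ can change the boundary values of a high-frequency wave at will, subject only to a size bound and to preservation of the two fluxes. Mollified energies and resonant coefficients go back to [13], and are used in the space variable in [10, 11]. Baire category is used to prove optimality of derivative losses in [14]. The feedback in Lemma 6 is of Jurdjevic–Quinn type [15].

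Throughout, write $\mathcal L^M=i\tau M+P\partial_x$. Green's formula is
$$\langle\mathcal L^Mw,\varphi\rangle+\langle w,\mathcal L^M\varphi\rangle=Q(\gamma w,\gamma\varphi). \tag{7}$$

## 3. Upper bounds

**Lemma 4.** In each case of Theorem 2, every $w\in H^1$ satisfies
$$\|w\|_\infty^2\lesssim\Lambda\|w\|^2+\|w\|\,\|\mathcal L^Mw\|.$$

*Proof.* In the general case, combine $\|w\|_\infty^2\le\|w\|^2+2\|w\|\|w'\|$ with $\|w'\|\lesssim|\tau|\|w\|+\|\mathcal L^Mw\|$.

In the other cases, extend $M$ by $M(1-)$ to $x\ge1$ and put
$$h=1/\langle\tau\rangle,\qquad S(x)=\frac1h\int_x^{x+h}M,\qquad e(x)=\langle S(x)w(x),w(x)\rangle\asymp|w(x)|^2.$$
We have $Pw'=\mathcal L^Mw-i\tau Sw+i\tau(S-M)w$. As $SP^{-1}S$ is symmetric, the middle term does not contribute to $e'$. Hence
$$|e'|\lesssim ke+|w|\,|\mathcal L^Mw|,\qquad k=|S'|+|\tau||S-M|. \tag{8}$$
If $\|M\|_\omega<\infty$, then $k\lesssim\Lambda_\omega$, and we use $\sup e\le\int e+\int|e'|$. If $M$ has bounded variation, then $\int k\lesssim\operatorname{Var}M$. Gronwall's inequality gives $e(x)\lesssim e(x')+\|w\|\|\mathcal L^Mw\|$ for all $x,x'$, and we integrate in $x'$. ∎

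**Lemma 5.** Let $W$ be dissipative.

(a) If $R\ge1$, $\xi\in\mathcal N$, $|\xi|^2\le R$ and $|q_0(\xi)|+|q_1(\xi)|\le1$, then $|C\xi|\lesssim R^\nu$.

(b) If $Z\ne0$ and $C\mathcal N\ne0$, there are $\zeta\in Z\setminus\{0\}$ and vectors $\eta^R\in\mathcal N$ such that:

* $R^{-1/2}\eta^R\to\zeta$ as $R\to\infty$, and $|C\eta^R|\gtrsim R^\nu$ for large $R$;
* both fluxes of $\eta^R$ are independent of $R$;
* if $\zeta_j=0$, then $\eta_j^R$ is independent of $R$.

*Proof.* (a) This is trivial if $CZ\ne0$, so let $CZ=0$. The component $n$ of $\xi$ in $\mathcal N\ominus\mathcal N_0$ satisfies $|n|^2\lesssim Q(\xi)\le1$. This settles the case $C\mathcal N_0=0$.

Let $C\mathcal N_0\ne0$. The zeros of an indefinite Hermitian form $q$ span the whole space. Indeed, if $q(v)$ and $q(v')$ have opposite signs, then $t\mapsto q(v+tv')$ has two real roots of opposite signs, so $v$ is a convex combination of two zeros. Since $Z$ does not span $\mathcal N_0$, the form $q_0$ is semidefinite on $\mathcal N_0$, with null space $Z$.

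Write $\xi=z+p+n$ with $z\in Z$ and $p\in\mathcal N_0\ominus Z$. Then
$$q_0(\xi)=q_0(p+n)+2\operatorname{Re}q_0(z,n),\qquad |q_0(p)|\gtrsim|p|^2.$$
Hence $|p|^2\lesssim1+|q_0(z,n)|$. The right side is $O(R^{1/2})$, and it is $O(1)$ if $q_0(Z,\mathcal N)=0$. Since $C\xi=C(p+n)$, this proves (a).

(b) If $\nu=1/2$, choose $\zeta\in Z$ with $C\zeta\ne0$ and put $\eta^R=\sqrt R\,\zeta$.

If $\nu=0$, choose $\eta\in\mathcal N$ with $C\eta\neq0$, and any $\zeta\in Z\setminus\{0\}$. Multiply $\zeta$ by a phase so that $q_0(\zeta,\eta)=q_1(\zeta,\eta)$ has real part zero. Put $\eta^R=\eta+\sqrt R\,\zeta$.

If $\nu=1/4$, choose $z\in Z$ and $n\in\mathcal N$ with $q_0(z,n)=1$, and $p\in\mathcal N_0$ with $Cp\ne0$. Then $q_0(p)\ne0$, and $q_0(z,p)=0$ by the proof of (a). Put
$$\eta^R=n+R^{1/4}p-\tfrac12q_0(n+R^{1/4}p)\,z,\qquad \zeta=-\tfrac12q_0(p)z.$$
Then $q_0(\eta^R)=0$, $q_1(\eta^R)=Q(n)$ and $C\eta^R=Cn+R^{1/4}Cp$. Both components of $\zeta$ are nonzero, since $q_1(z,n)=q_0(z,n)=1$. ∎

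**Proof of Theorem 2.** Let $w$ solve (4) and put $Y=\|w\|+\|f\|$. Then $\|\mathcal L^Mw\|\lesssim Y$, so $\|w'\|\lesssim\langle\tau\rangle Y$. Lemma 4 gives $\|w\|_\infty\lesssim\Lambda^{1/2}Y$. By (3) and (7),
$$c_0\|w\|^2+\tfrac12Q(\gamma w)\le\|f\|\|w\|. \tag{9}$$
Let $\eta$ be the orthogonal projection of $\gamma w$ onto $\mathcal N$. Then $|\gamma w-\eta|\lesssim|u|$, so
$$|q_j(\gamma w)-q_j(\eta)|\lesssim|u||\gamma w|.$$
Since $Q(\eta)\ge0$, inequality (9) gives
$$Y^2\lesssim\|f\|^2+|u||\gamma w|. \tag{10}$$
Using $|\gamma w|\lesssim\Lambda^{1/2}Y$, we obtain $Y\lesssim\Phi:=\|f\|+\Lambda^{1/2}|u|$. This proves (5).

The map $w\mapsto(T^Mw,W\gamma w)$ from $H^1$ to $L^2\times\mathbb C^N$ is a compact perturbation of the isomorphism $w\mapsto(Pw',w(0))$. It is injective by (5), hence invertible. Its inverse depends continuously on $(M,\tau)$.

Now let $M$ be a matrix function. Pointwise, $\langle Pw,w\rangle'=2\operatorname{Re}\langle\mathcal L^Mw,w\rangle$. Thus $|q_j(\gamma w)|\lesssim Y^2$, and
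$$|q_0(\eta)|+|q_1(\eta)|\lesssim Y^2+|u||\gamma w|. \tag{11}$$
If $Z=0$, compactness gives $|\eta|^2\lesssim|q_0(\eta)|+|q_1(\eta)|$. Then (10) and (11) yield $Y+|\gamma w|\lesssim\|f\|+|u|$, which is (6).

If $Z\ne0$, note that the right side of (11) is $O(\Phi^2)$ and that $|\eta|^2\lesssim\Lambda\Phi^2$. After scaling, Lemma 5(a) gives $|C\eta|\lesssim\Lambda^\nu\Phi$, and (6) follows.

For $\Lambda=\Lambda_\omega$, the constants depend on $M$ only through bounds for $1/c_0$, $\|M\|_\omega$ and $\|M^{-1}\|_\infty$. ∎

## 4. Changing boundary values

For a real positive definite matrix $M_*$, there is a real invertible matrix $G$ such that
$$G^TPG=J=\operatorname{diag}(I,-I),\qquad G^TM_*G=D=\operatorname{diag}(d_j^+,d_k^-)>0. \tag{12}$$
One block may be absent. The matrix $JD$ is similar to $P^{-1}M_*$. Put $U(t)=e^{-itJD}$, which is diagonal and unitary.

**Lemma 6.** There are $\varepsilon_0,K>0$, depending only on $J$ and $D$, with the following property. For every $\xi\in\mathbb C^N$ and $0<\varepsilon\le\varepsilon_0$ there are a real symmetric Lipschitz function $E$ on $[0,\infty)$ and a vector $v$ such that
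$$E(0)=0,\qquad |E|+|E'|\le K\varepsilon,\qquad Jv=\pm v,\qquad\langle Jv,v\rangle=\langle J\xi,\xi\rangle,$$
and the solution of $Jz'+i(D+E)z=0$ with $z(0)=\xi$ satisfies
$$|z(t)-U(t)v|\le K|\xi|e^{-\varepsilon t/8}.$$

*Proof.* If $\xi=0$ or $J=\pm I$, take $E=0$. Otherwise write $z=(a,b)$ in blocks and let $g=(\bar a_jb_k)_{jk}$. In the Frobenius norm, $|g|=|a||b|\le|z|^2/2$. With $\phi(t)=\min(t,1)$ and entrywise imaginary parts, use the feedback
$$E=\begin{pmatrix}0&\Theta\\ \Theta^T&0\end{pmatrix},\qquad\Theta=-\varepsilon\phi(t)\frac{\operatorname{Im}g}{|z|^2}.$$
The resulting nonlinear equation is
$$a'=-iD^+a-i\Theta b,\qquad b'=iD^-b+i\Theta^Ta.$$
Since $|z'|\lesssim|z|$, the solution is global and never vanishes. The function $\operatorname{Im}g/|z|^2$ is smooth and homogeneous of degree zero in $z\ne0$, so $|E|+|E'|\lesssim\varepsilon$.

Direct calculation gives
$$(|a|^2)'=(|b|^2)'=2\sum_{j,k}\Theta_{jk}\operatorname{Im}g_{jk}=-2\varepsilon\phi\frac{|\operatorname{Im}g|^2}{|z|^2}.$$
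Thus $\langle Jz,z\rangle$ is constant. Moreover,
$$(|g|^2)'=-2\varepsilon\phi|\operatorname{Im}g|^2,\qquad g_{jk}'=i(d_j^++d_k^-)g_{jk}+O(\varepsilon|g|).$$
Define
$$V=|g|^2-\varepsilon\sum_{j,k}\frac{\operatorname{Im}(g_{jk}^2)}{2(d_j^++d_k^-)}=(1+O(\varepsilon))|g|^2.$$
For $t\ge1$ and small $\varepsilon$,
$$V'=-2\varepsilon|\operatorname{Im}g|^2-\varepsilon\sum_{j,k}\operatorname{Re}(g_{jk}^2)+O(\varepsilon^2|g|^2)=-\varepsilon(1+O(\varepsilon))|g|^2\le-\tfrac\varepsilon2V.$$
As $|g|$ is nonincreasing on $[0,1]$, we obtain $|g(t)|\lesssim|\xi|^2e^{-\varepsilon t/4}$. Therefore
$$|(U(-t)z)'|=|Ez|\le\varepsilon|g|/|z|\le\varepsilon|g|^{1/2}\lesssim\varepsilon|\xi|e^{-\varepsilon t/8}.$$
So $U(-t)z(t)$ converges at the stated rate to a vector $v$ with the same flux as $\xi$. Since $|a||b|\to0$, one block of $v$ vanishes. ∎

For Lipschitz $F$ and $0<h\le1$, we have
$$\|F\|_\omega\le3\,\frac{\|F\|_\infty+h\|F'\|_\infty}{\omega(h)}. \tag{13}$$
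This follows by treating distances below and above $h$ separately.

Let $\mathcal D$ be the set of Lipschitz Hamiltonians $M$ that are constant near each endpoint and for which $P^{-1}M(0)$ and $P^{-1}M(1)$ have simple eigenvalues. This set is dense in $\mathcal U_\omega$. Indeed, by (12), adding a small affine function to a Lipschitz Hamiltonian makes the endpoint eigenvalues simple. Freezing the result on $[0,h]$ and $[1-h,1]$ preserves this for small $h$. By (13), the freezing changes the function by $O(h/\omega(h))\to0$.

**Proposition 7.** Fix $M\in\mathcal D$, a neighbourhood $\mathcal V$ of $M$ in $\mathcal U_\omega$, a number $\rho>0$ and a bounded measurable matrix function $M_1$. There is a constant $K$ with the following property.

Let $r>0$. Suppose that, for large $\tau$, functions $w_\tau\in H^1$ and vectors $\xi^\tau\in\mathbb C^{2N}$ satisfy
$$\|w_\tau\|_\infty+\|\mathcal L^Mw_\tau\|_\infty=O(1),\qquad q_j(\xi^\tau)=q_j(\gamma w_\tau)\quad(j=0,1),\qquad|\xi^\tau|^2\le r\Lambda_\omega(\tau).$$
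Then for every sufficiently large $\tau$ there are $\tilde M\in\mathcal V$ and $\tilde w\in H^1$ with
$$\gamma\tilde w=\xi^\tau,\qquad\|\tilde w-w_\tau\|+\|T^{\tilde M}\tilde w-T^Mw_\tau\|\le K\sqrt r.$$

*Proof.* We modify $M$ and $w=w_\tau$ near $0$. The other endpoint is treated by $x\mapsto1-x$, $P\mapsto-P$. By (12) we may assume that $P=J$, and that $M=D$ near $0$. This changes norms by fixed factors. The diagonal entries $\lambda_j$ of $JD$ are distinct.

Let $B$ bound $\|w\|_\infty+\|\mathcal L^Mw\|_\infty$. Fix $0<h<1/12$ such that $M=D$ on $[0,6h]$ and $hB^2\le r$. For a number $0<\delta\le\varepsilon_0$, which will depend only on $M$ and $\mathcal V$, put
$$\varepsilon=\delta\omega(1/\tau),\qquad L=\varepsilon\tau=\delta\Lambda_\omega(\tau)\to\infty.$$
We construct $\tilde M=D+F$ and $\tilde w$ on four intervals. The terms $o(1)$ and $O(1/\tau)$ below may depend on $h,B,r,\delta$. The constants in $\lesssim$ do not.

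*Step 1: the interval $[0,2h]$.* Apply Lemma 6 to $\xi_0^\tau$, obtaining $E,z,v$. The flux assumption gives $|v|\le B$. Let $\chi=1$ on $[0,h]$ and $\chi=2-x/h$ on $[h,2h]$. Put
$$e(x)=z(\tau x)-U(\tau x)v,\qquad F=\chi E(\tau x),\qquad\tilde w=U(\tau x)v+\chi e.$$
Then $\tilde w(0)=\xi_0^\tau$ and $\tilde w(2h)=U(2\tau h)v$. Moreover,
$$\mathcal L^{D+F}\tilde w=\chi'Je-i\tau\chi(1-\chi)E(\tau x)e.$$
This residual is supported in $[h,2h]$, where its size is
$$\lesssim(h^{-1}+L)|\xi^\tau|e^{-Lh/8}=o(1),$$
because $|\xi^\tau|^2\lesssim rL/\delta$. Also
$$\int_0^{2h}|\tilde w|^2\lesssim hB^2+|\xi^\tau|^2/L\lesssim r+r/\delta.$$

*Step 2: the interval $[3h,5h]$.* Apply the construction of Step 1 to the initial vector $\overline{U(5\tau h)w(0)}$, and call the result $F^\flat,w^\flat$. Put
$$F(x)=F^\flat(5h-x),\qquad\tilde w(x)=\overline{w^\flat(5h-x)}.$$
Since $J,D,F^\flat$ are real, the bounds of Step 1 hold here too. We have $\tilde w(5h)=U(5\tau h)w(0)$ and $\tilde w(3h)=U(3\tau h)v^\sharp$, where $Jv^\sharp=\pm v^\sharp$ and $v^\sharp$ has the same flux as $v$.

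*Step 3: the interval $[2h,3h]$.* The vectors $v$ and $v^\sharp$ therefore have equal length and lie in a common eigenspace of $J$. Choose a Hermitian matrix $\Omega$, commuting with $J$ and of operator norm at most $\pi$, such that $e^{-iJ\Omega}v=v^\sharp$.

Fix $\psi\in C_c^\infty(2h,3h)$ with $\psi\ge0$ and $\int\psi=1$, and let $\Psi(x)=\int_{2h}^x\psi$. Writing $U=U(\tau x)$, set
$$F=\frac{\psi}{\tau}\Big(U\Omega U^*+\overline{U\Omega U^*}-\operatorname{diag}\Omega\Big).$$
This matrix is real symmetric, with $F=O(1/\tau)$ and $F'=O(1)$. We have $\tau U^*FU=\psi(\Omega+\Xi)$, where
$$\Xi_{jj}=0,\qquad\Xi_{jk}=\overline{\Omega_{jk}}\,e^{2i\tau(\lambda_j-\lambda_k)x}\quad(j\ne k).$$
Let $\beta$ solve $\beta'=-i\psi J(\Omega+\Xi)\beta$ with $\beta(2h)=v$. Then $\mathcal L^{D+F}(U\beta)=0$. Since $J(\Omega+\Xi)$ is Hermitian, $|\beta|=|v|$, and $\beta'$ is bounded uniformly in $\tau$. Now
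$$(e^{i\Psi J\Omega}\beta)'=-i\psi e^{i\Psi J\Omega}J\Xi\beta.$$
Integrate this identity, and integrate by parts once in the oscillating factors of $\Xi$. This gives $\beta(3h)=v^\sharp+O(1/\tau)$. Put
$$\tilde w=U\big(\beta+\Psi\,(v^\sharp-\beta(3h))\big).$$
This matches Steps 1 and 2 at the endpoints. It satisfies $|\tilde w|\le B+o(1)$ and $\mathcal L^{D+F}\tilde w=O(1/\tau)$.

*Step 4: the interval $[5h,6h]$.* Put $F=0$ and
$$\tilde w=w+(6-x/h)\big(U(\tau x)w(0)-w\big).$$
Duhamel's formula gives $|U(\tau x)w(0)-w(x)|\le Bx$. Hence $|\tilde w|+|\mathcal L^D\tilde w|\lesssim B$ on this interval.

*Conclusion.* The function $\tilde w$ is continuous at all junctions and equals $w$ at $6h$. The function $F$ vanishes at all junctions, so its extension by zero is Lipschitz. Furthermore,
$$\|F\|_\infty+\tau^{-1}\|F'\|_\infty\lesssim\varepsilon+O(1/\tau).$$
By (13) at scale $1/\tau$, we get $\|F\|_\omega\lesssim\delta+o(1)$. Fix $\delta$ so small that, after both endpoints are modified, $\tilde M\in\mathcal V$ for large $\tau$.

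On the modified intervals, each of $w$, $\tilde w$, $\mathcal L^Mw$ and $\mathcal L^{\tilde M}\tilde w$ has squared $L^2$ norm $\lesssim r+r/\delta+o(1)$. Elsewhere nothing has changed. Since $T^M=\mathcal L^M+\rho M+M_1$, the proposition follows. ∎

## 5. Proof of Theorem 3

Write $\Lambda=\Lambda_\omega$. Fix $M\in\mathcal D\cap\mathcal U_\omega^\rho$ and an arbitrarily small neighbourhood $\mathcal V\subset\mathcal U_\omega^\rho$ on which $c_0$ and the constants of Theorem 2 are uniform. For each of the three maps, with its exponent $e>0$, we prove the following.

**Claim.** There is $c>0$ such that, for every large $\tau$, the map has norm at least $c\Lambda(\tau)^e$ for some $\tilde M\in\mathcal V$.

This suffices. The set of coefficients for which the norm exceeds $n\Gamma(\tau)^e$ at some $\tau\ge n$ is open. By the claim it is dense in $\mathcal U_\omega^\rho$. Intersecting over $n\in\mathbb N$ and over the maps gives the theorem.

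Let $\zeta$ and $\eta^R$ be as in Lemma 5(b).

**The map $f\mapsto y$.** Choose smooth cutoffs $\chi_0,\chi_1$ with disjoint supports, such that $\chi_j=1$ near $j$ and $M$ is constant on the support of $\chi_j$. Put
$$w_\tau(x)=\sum_{j=0,1}\chi_j(x)e^{-i\tau(x-j)P^{-1}M(j)}\eta_j^1.$$
Both $w_\tau$ and $\mathcal L^Mw_\tau$ are uniformly bounded. The fluxes of $\gamma w_\tau=\eta^1$ equal those of $\eta^{\Lambda}$. Proposition 7 gives $\tilde M$ and $\tilde w$ with
$$\gamma\tilde w=\eta^\Lambda\in\mathcal N,\qquad\|T^{\tilde M}\tilde w\|\lesssim1.$$
Since $|C\eta^\Lambda|\gtrsim\Lambda^\nu$, the claim follows.

**The map $u\mapsto w$.** Proposition 7 with $w_\tau=0$ gives $\tilde M$ and $\varphi$ with
$$\gamma\varphi=\sqrt\Lambda\,\zeta,\qquad\|\varphi\|+\|\mathcal L^{\tilde M}\varphi\|\lesssim1.$$
As $Q$ is nondegenerate on $\mathbb C^{2N}$, we can choose $\theta$ with $Q(\zeta,\theta)\ne0$. Let $w$ solve (4) for $\tilde M$, with $f=0$ and $u=W\theta$. Then $\gamma w-\theta\in\mathcal N$, so $Q(\gamma w,\zeta)=Q(\theta,\zeta)$. Also $\|\mathcal L^{\tilde M}w\|\lesssim\|w\|$. Green's formula (7) yields
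$$\sqrt\Lambda\,|Q(\theta,\zeta)|\lesssim\|w\|.$$

**The map $u\mapsto y$ when $\nu=1/2$.** Here $C\zeta\ne0$. In the preceding argument we may therefore choose $\theta$ so that the functional $Q(\cdot,\theta)$ is a row of $C$. From (9) and $Q(\gamma w-\theta)\ge0$ we obtain
$$2c_0\|w\|^2\le-Q(\gamma w)\le2|Q(\gamma w,\theta)|+Q(\theta)\le2|y|+Q(\theta).$$
Hence $|y|\gtrsim\Lambda$ for large $\tau$.

**The map $u\mapsto y$ when $\nu<1/2$.** Put $R=r\Lambda$, where $r>0$ will be small and fixed.

If both components of $\zeta$ are nonzero, let $w_\tau=0$. If $\zeta_j=0$, let $w_\tau$ solve the ordinary differential equation $T^Mw_\tau=0$ with $w_\tau(j)=\eta_j^R$, which is a fixed vector. Since $M$ is Lipschitz, (8) with $S=M$ and Gronwall's inequality bound $w_\tau$ uniformly. Then $\mathcal L^Mw_\tau=-(\rho M+M_1)w_\tau$ is uniformly bounded too.

Define $\xi_j=\eta_j^R+\sigma_jP\zeta_j$ with real $\sigma_j$. If $\zeta_j=0$, take $\sigma_j=0$; then $q_j(\xi)=q_j(\gamma w_\tau)$ already. Otherwise
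$$q_j(\xi)=q_j(\eta^R)+2\sigma_j\sqrt R\,\big(|P\zeta_j|^2+o(1)\big)+O(\sigma_j^2).$$
By the intermediate value theorem, some $\sigma_j=O(R^{-1/2})$ gives $q_j(\xi)=q_j(\gamma w_\tau)$. In particular, $u:=W\xi=O(R^{-1/2})$.

For large $\tau$ we have $|\xi|^2\le2|\zeta|^2r\Lambda$. Proposition 7 gives $\tilde M$ and $\tilde w$ with $\gamma\tilde w=\xi$ and $\|T^{\tilde M}\tilde w\|\lesssim\sqrt r$.

The solution for $\tilde M$ with data $(0,u)$ is $\tilde w$ minus the solution with data $(T^{\tilde M}\tilde w,0)$. By (6), its output satisfies
$$|y|\ge c_1(r\Lambda)^\nu-o(1)-c_2\Lambda^\nu\sqrt r,$$
with $c_1,c_2>0$ independent of $r$. As $\nu<1/2$, a small fixed $r$ gives $|y|\gtrsim\Lambda^\nu$. Since $|u|\lesssim\Lambda^{-1/2}$, the claim follows. ∎

## 6. Proof of Theorem 1

The substitution $\hat w=\kappa^{x/2}w$ leaves $M$ unchanged and replaces $P_0$ by $P_0-\frac12(\log\kappa)P$. It turns $\kappa q_1-q_0$ into $Q$, and it preserves generation and well-posedness. Hence, whenever (a)(3) holds, we may assume $\kappa=1$. In both parts, (1) implies (2) by Baire's theorem.

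**(a), (3) implies (1).** For $\kappa=1$, the operator $-A$ is a bounded perturbation of the operator with $P_0=0$. The latter is dissipative in the inner product $\langle\mathcal H\cdot,\cdot\rangle$ by (7). It generates a contraction semigroup by Theorem 2 and the Lumer–Phillips theorem.

**(a), (2) implies (3).** By bounded perturbation we may assume $P_0=0$. Suppose that (3) fails.

The cone $\mathcal K=\{(q_0(\xi),q_1(\xi)):\xi\in\mathcal N\}$ is convex by the Toeplitz–Hausdorff theorem. Its closure meets the segment joining $(1,0)$ and $(0,-1)$. Otherwise there would be a linear functional that is nonnegative on $\mathcal K$ and negative on this segment. It would have the form $\beta_1q_1-\beta_0q_0$ with $\beta_0,\beta_1>0$, giving (3).

Write $t^\pm=\max(\pm t,0)$. It follows that for every $\sigma>0$ there is $\xi\in\mathcal N$ with
$$q_0(\xi)^++q_1(\xi)^-=1,\qquad q_0(\xi)^-+q_1(\xi)^+\le\sigma. \tag{14}$$

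Let $\mathcal O_n$ be the set of $M\in\mathcal U_\omega$ for which there are $\rho>n$, $\tau\in\mathbb R$ and $w\in H^1$ with
$$\gamma w\in\mathcal N,\qquad\|T^Mw\|<\|w\|.$$
This set is open. Since $T^Mw=(\rho+i\tau+A)Mw$, the Hille–Yosida estimate shows that no $M\in\bigcap_n\mathcal O_n$ gives a generator. It remains to show that $\mathcal O_n$ is dense.

Fix $M\in\mathcal D$, cutoffs $\chi_j$ as in Section 5, and $\xi$ as in (14). If $q_0(\xi)\ne0$, then by (12) a multiple $v$ of a column of $G$ satisfies
$$M(0)v=\lambda Pv,\qquad\langle Pv,v\rangle=q_0(\xi),\qquad|v|^2\asymp|q_0(\xi)|,$$
where $\lambda$ has the sign of $q_0(\xi)$. Define
$$w^0(x)=\begin{cases}\chi_0(x)e^{-(\rho+i\tau)\lambda x}v&\text{if }q_0(\xi)>0,\\ \chi_0(x)e^{-i\tau\lambda x}v&\text{if }q_0(\xi)<0,\\0&\text{if }q_0(\xi)=0.\end{cases}$$
In the first case, $T^Mw^0$ consists only of the term containing $\chi_0'$. Thus, for $\rho\ge1$,
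$$\|w^0\|^2\gtrsim q_0(\xi)^+/\rho,\qquad\|T^Mw^0\|^2\lesssim e^{-c\rho}q_0(\xi)^++\rho^2q_0(\xi)^-.$$
Define $w^1$ near $1$ in the same way, using $x\mapsto1-x$ and $P\mapsto-P$. Then $w_\tau=w^0+w^1$ has the same boundary fluxes as $\xi$, and
$$\|w_\tau\|^2\ge c/\rho,\qquad\|T^Mw_\tau\|^2\le K(e^{-c\rho}+\rho^2\sigma).$$
Here $c,K>0$ are independent of $\rho,\sigma,\xi,\tau$.

Choose $\rho>n$ large, and then $\sigma$ small, so that $\|T^Mw_\tau\|\le\frac12\|w_\tau\|$ for all $\tau$. With $\rho$ and $\xi$ now fixed, $w_\tau$ and $\mathcal L^Mw_\tau$ are uniformly bounded. Proposition 7 applies to $\xi^\tau=\xi$, with any neighbourhood $\mathcal V$ of $M$ and any $r>0$. For small $r$ it gives $\tilde M\in\mathcal V\cap\mathcal O_n$. This proves density.

**(b), (3) implies (1).** We may assume $\kappa=1$. Then $Q(\xi)\ge c|\xi|^2-K|W\xi|^2$ on $\mathbb C^{2N}$. Generation follows from (a). Estimate (2) follows from Gronwall's inequality and the energy identity
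$$\frac d{dt}\langle Mw,w\rangle+Q(\gamma w)=-2\operatorname{Re}\langle P_0w,w\rangle.$$

**(b), (2) implies (3).** By (a), we may assume that $W$ is dissipative. Suppose that $Z\ne0$ and that the system with coefficient $M$ is well-posed. If $w$ solves (4) with $f=0$, apply (2) with $t_0=1$ to $e^{(\rho+i\tau)t}w$. This gives
$$e^{2\rho}\|w\|^2\le K_1\big(\|w\|^2+e^{2\rho}|u|^2\big).$$
So, for a large integer $\rho$, we have $M\in\mathcal U_\omega^\rho$ and the map $u\mapsto w$ is bounded uniformly in $\tau$. By Theorem 3 with $C=I$ and $\Gamma=1$, such $M$ form a meagre set for each $\rho$. The union over integers $\rho$ is meagre, contradicting condition (2) of part (b).

Hence $Z=0$. Then $q_0$ is definite on $\mathcal N_0$, or $\mathcal N_0=0$. The form $Q$ is nonnegative on $\mathcal N$ with null space $\mathcal N_0$. Consequently
$$Q+\sigma q_0=q_1-(1-\sigma)q_0$$
is positive definite on $\mathcal N$ for small $\sigma$ of the appropriate sign. This is (3), with $\kappa=1/(1-\sigma)$. ∎

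**Scope.** The exceptional meagre sets may depend on the fixed data, including $W$. Genericity is taken among all real symmetric matrix Hamiltonians. No necessity or optimality claim is made for structured subclasses such as diagonal Hamiltonians.
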